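\documentclass{article}
\usepackage[authoryear]{natbib}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Verifying every gap in a Gaussian ranking at once, for any covariance structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose we sort the entries of $X\sim N(\mu,\Sigma)$ and draw a line wherever every entry above it significantly exceeds every entry below it, using unadjusted two-sided tests at level $\alpha$. Can the lines be trusted? \citet{Sood} justifies a single line whose position is fixed in advance. We show that, for each $K$, the probability that \emph{any} of the lines conflicts with the true top $K$ is at most $12\alpha$, and at most $(1+o(1))\alpha$ as $\alpha\to0$. Both bounds are uniform in $\mu$, $\Sigma$ and the dimension $n$, and the second is sharp. The same bounds hold for the directional false discovery rate of the resulting tiers. We then let a line pass over $r$ ambiguous entries and show that a multiplicity correction of order $r^2$ is necessary and sufficient, however large $n$ is. This gives confidence sets for the top $K$ whose correction depends only on the observed ambiguity. The proofs combine Gaussian isoperimetry with a fixed-point construction from voting theory.
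\end{abstract}

\section{Introduction and results}

\subsection{Motivation}

Rank verification asks whether the $K$ largest observations came from the $K$ largest means. When $K$ is fixed in advance, \citet{Sood} shows that Gaussian data need no multiplicity correction: it is enough that each observation in the top $K$ beats each of the others in an ordinary two-sided test. Two common uses of a ranking fall outside this result.

\medskip\noindent\textbf{Tiers on a leaderboard:} A leaderboard seldom comes with a prespecified $K$. One scans the whole list and draws a line wherever the test succeeds. \citet{Tukey} proposed grouping treatments by such gaps, and machine translation systems are grouped by a rank-test version of the same rule \citep{Bojar}. Applying the fixed-$K$ result at every position bounds the error by $(n-1)\alpha$, which says nothing for a long list.

\medskip\noindent\textbf{Shortlists with an unclear boundary:} Suppose we want the best ten of thousands of candidates, and those in positions nine through twelve are nearly tied. The verification test fails and reports nothing. We would like to certify the clear cases and set the few doubtful ones aside. Must we now correct for thousands of candidates, or only for those set aside?

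\medskip
We show that neither problem needs a correction that grows with $n$. Searching over all positions costs a constant factor in the level, and that factor tends to one for small levels. Setting aside $r$ items costs a factor of order $r^2$, as if the rest of the list were not there.

\subsection{Method and theoretical results}

We observe $X\sim N(\mu,\Sigma)$ in $\R^n$ with $\Sigma$ known, and call the coordinates \emph{items}. We assume only that $v_{ij}^2=\operatorname{Var}(X_i-X_j)>0$ for $i\ne j$. For $\alpha\in(0,1)$, put
\[
D_{ij}=\frac{X_i-X_j}{v_{ij}},\qquad c=\Phi^{-1}(1-\alpha/2).
\]
A set $A$ \emph{beats} a disjoint set $B$ at level $\alpha$ if $D_{ij}>c$ for all $i\in A$ and $j\in B$. A \emph{cut} is a nonempty proper subset of the items that beats its complement. Every cut consists of the largest few observations, so the cuts are nested and divide the items into ordered \emph{tiers}. We declare $i\succ j$, meaning $\mu_i>\mu_j$, when $i$ is in a higher tier than $j$.

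For $t\in\R$, a \emph{reversal at $t$} is the event
\begin{equation}\label{eq:reversal}
\mathcal E_t=\{\text{there are $i,j$ with } i\succ j \text{ and } \mu_i\le t\le\mu_j\}.
\end{equation}
Write $\mu_{(1)}\ge\dots\ge\mu_{(n)}$ for the sorted means. If there is no reversal at $\mu_{(K)}$, then every cut with at most $K$ items lies inside the true top $K$, and every cut with at least $K$ items contains it. The fixed-$K$ theory controls only the cut with exactly $K$ items. Let
\[
R(\alpha)=\sup_{n,\mu,\Sigma,t}P(\mathcal E_t).
\]

\begin{theorem}[All cuts at once]\label{thm:main}
For every $\alpha\in(0,1)$ we have $R(\alpha)\le12\alpha$. With the critical value $c=2.75$, we have $P(\mathcal E_t)<0.05$ for all $n$, $\mu$, $\Sigma$ and $t$.
\end{theorem}

For comparison, a Bonferroni correction over the $n-1$ positions needs a critical value above $2.75$ once $n\ge10$. It needs $3.67$ for the $206$ language models in the motivating example of \citet{Sood}, and it grows without bound. Our next result shows that at small levels even the constant factor disappears.

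\begin{theorem}[Sharp constant]\label{thm:sharp}
As $\alpha\to0$,
\[
\alpha\le R(\alpha)\le\alpha\bigl(1+O(e^{-0.4c})\bigr).
\]
In particular, $R(\alpha)/\alpha\to1$.
\end{theorem}

The lower bound comes from two items with equal means. Thus, to first order, no number of items and no covariance structure is worse than a single two-sided test. When all means are equal, the theorems say that we see only one tier with probability at least $1-R(\alpha)$.

The bounds also control a standard error rate for the whole display. Given a collection $\mathcal C$ of cuts, consider the ordered pairs $(i,j)$ such that some cut in $\mathcal C$ contains $i$ but not $j$. Let $\mathrm{FDP}(\mathcal C)$ be the fraction of these pairs with $\mu_i\le\mu_j$, taken to be zero if $\mathcal C$ is empty. Both ties and wrong signs count as errors.

\begin{corollary}[False discovery rate]\label{cor:fdr}
For all $n$, $\mu$ and $\Sigma$,
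\[
\E\Bigl[\max_{\mathcal C}\mathrm{FDP}(\mathcal C)\Bigr]\le R(\alpha),
\]
where the maximum is over all collections of observed cuts. The directional false discovery rate is therefore at most $R(\alpha)$, whether we report all cuts or choose among them after seeing the data.
\end{corollary}

We turn to the second problem. An \emph{$r$-cut} at level $\alpha$ is a pair $(A,B)$ of disjoint nonempty sets such that $A$ beats $B$ and at most $r$ items belong to neither set. The omitted items may depend on the data in any way. An $r$-cut declares $i\succ j$ for all $i\in A$ and $j\in B$, and we again define reversals by \eqref{eq:reversal}. For example, if $\Sigma=I$ and the $K$th largest observation exceeds the $(K+r+1)$st by more than $c\sqrt2$, then omitting the observations between them gives an $r$-cut. Set
\[
b_0=1,\qquad b_r=\frac{(r+2)^2}{4}\Bigl(1+\frac2r\Bigr)^{r}<2(r+2)^2\quad(r\ge1).
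\]

\begin{theorem}[Correcting only for ambiguous items]\label{thm:window}
The following hold for all $n$, $\mu$, $\Sigma$ and $t$.
\begin{enumerate}
\item[(a)] If we report every $r$-cut at level $\alpha$, the probability of a reversal at $t$ is at most $b_rR(\alpha)$.
\item[(b)] Fix $\beta\in(0,1)$. For $m=1,2,\dots$ put
\[
r_m=2^m-2,\qquad \alpha_m=\frac{\beta}{12\,m(m+1)\,b_{r_m}}.
\]
If we report every $r_m$-cut at level $\alpha_m$ for every $m$, the probability of a reversal at $t$ is at most $\beta$.
\end{enumerate}
\end{theorem}

The order $r^2$ in part (a) cannot be improved. Part (b) does not require us to choose $r$. For fixed $\beta$, it accepts a comparison that omits $r$ items at the critical value $2\sqrt{\log r}+o(1)$. This is within $o(1)$ of the critical value of Tukey's honestly significant difference (HSD) test for $r+2$ independent groups, which is a lower bound for any valid choice (Appendix~\ref{app:limits}). In effect, Tukey's $n$ is replaced by the observed number of ambiguous items.

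Declarations give rank intervals in the usual way. For item $i$, let
\[
\ell_i=1+\#\{j:j\succ i\},\qquad u_i=n-\#\{j:i\succ j\}.
\]

\begin{corollary}[Confidence sets]\label{cor:sets}
Let $\succ$ come from Theorem~\ref{thm:window}(b), or from the tiers at a level $\alpha$ with $R(\alpha)\le\beta$.
\begin{enumerate}
\item[(a)] For each $K<n$, with probability at least $1-\beta$, all items with $u_i\le K$ have $\mu_i>\mu_{(K+1)}$ and all items with $\ell_i>K$ have $\mu_i<\mu_{(K)}$.
\item[(b)] For each item $i$, with probability at least $1-\beta$, the interval $[\ell_i,u_i]$ contains its true rank, however ties among the means are broken.
\end{enumerate}
\end{corollary}

Part (a) gives inner and outer confidence sets for the top $K$. It is simultaneous over all $n$ items, although the critical values involve neither $n$ nor $K$.

These results have limits. The probability bounds hold for each $t$ separately; a bound for all $t$ simultaneously is false without a correction that grows with $n$ (Appendix~\ref{app:limits}). The guarantees are unconditional, and the explicit constants are conservative. For one prespecified cut the test of \citet{Sood} remains preferable, and Tukey's HSD can be preferable when $r$ is not small relative to $n$. Finally, $R(\alpha)>\alpha$ when $\alpha$ is close to one, and we do not know whether $R(\alpha)=\alpha$ at conventional levels.

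\subsection{Related work}

\citet{Gutmann} showed that an unadjusted comparison of the winner with the runner-up verifies the winner for independent observations from a location family with monotone likelihood ratio. \citet{Hung} treated Schur-concave exponential families, and \citet{Goldwasser} treated independent Gaussians with unequal variances. These two papers also verify successive ranks from the top, stopping at the first failure. \citet{Sood}, our starting point, handles any covariance and any prespecified $K$. These arguments condition on which of several disjoint selection events occurred. Cuts of different sizes can occur together, as can $r$-cuts, so the selection events in our problems are not disjoint.

Confidence sets for ranks and for the top $K$ are usually derived from simultaneous pairwise comparisons \citep{AlMohamad,Mogstad,Khosravi}, with corrections that grow with $n$. We use the same counting construction in Corollary~\ref{cor:sets}. For the winner, several methods reduce or remove the dependence on $n$. \citet{Zrnic} discount uncompetitive candidates, and \citet{Kim} use sample splitting. Closest in spirit to Theorem~\ref{thm:window} is \citet{Shi}. They estimate the number of plausible winners from the gaps below the largest observation, using thresholds free of $n$, and obtain intervals for the winner's mean and confidence sets for the best index. Our results concern every position in the ranking, where the number of items on both sides can be arbitrarily large.

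\citet{Williams} advocated false discovery rate control for pairwise comparisons. Under arbitrary dependence, the procedure of \citet{BY} divides the level by a factor of order $\log n$. It can report pairs that tiers do not, so Corollary~\ref{cor:fdr} is a guarantee for tiers and not a comparison of power.

Our proofs borrow three tools. The first is the Gaussian isoperimetric inequality \citep{Sudakov,Borell}. The second is the stable lottery from voting theory \citep{Cheng,Charikar}. Lemma~\ref{lem:lottery} is a variant of known existence results for such lotteries; see also \citet{Cai} and the account of the fixed-point approach of Song, Nguyen and Lin in \citet{CRW}. The third is the random sampling argument of \citet{Clarkson}.

\section{Proofs}

We prove the upper bounds in a more general setting. We use only that $X=X(G)$ is a function of a standard Gaussian vector $G$ and that, for $i\ne j$,
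\begin{equation}\label{eq:assumptions}
D_{ij}\text{ is a $1$-Lipschitz function of }G,\qquad\text{and}\qquad \mu_i\le\mu_j\implies P(X_i>X_j)\le\tfrac12 .
\end{equation}
Both properties hold for $X=\mu+\Sigma^{1/2}G$, and both pass to subvectors of $X$. We identify events with sets of values of $G$.

\subsection{Proof of Theorem \ref{thm:main}}

Let $h(a)=\phi(a)/\Phi(-a)$ be the Gaussian hazard rate and put $k=h(c)-h(0)$. We will show that
\begin{equation}\label{eq:explicit}
P(\mathcal E_t)\le\alpha\Bigl(\frac92+\frac{6h(0)}{k}+\frac{6}{k^2}\Bigr).
\end{equation}

The idea is to put weights on the items. A cut that misplaces substantial weight on both sides is unlikely by Markov's inequality. A cut that misplaces little weight on one side puts some item in an extreme weighted quantile, and keeps it there under every perturbation of $G$ of norm $c$. We choose the weights so that every item is rarely in an extreme quantile. Isoperimetry then makes these cuts rare enough to sum over all scales.

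\medskip\noindent\textbf{Isoperimetry.} For $0<s\le1/2$ define
\[
\lambda(s)=\frac{\Phi(\Phi^{-1}(s)-c)}{s},\qquad J(s)=\int_0^s\lambda(y)\,\frac{dy}{y}.
\]

\begin{lemma}\label{lem:iso}
Suppose that the event $B$ contains every point within distance $c$ of a point of the event $A$, and that $P(B)\le s\le1/2$. Then $P(A)\le\lambda(s)P(B)$. Moreover, for $a\ge0$,
\begin{equation}\label{eq:lambda}
\lambda(\Phi(-a))\le\alpha e^{-ka},\qquad
J(\Phi(-a))\le\alpha e^{-ka}\Bigl(\frac{h(0)+a}{k}+\frac1{k^2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The hazard rate is convex and satisfies $0<h'<1$ \citep{Sampford}. Hence, for $a\ge0$,
\[
\frac{d}{da}\log\lambda(\Phi(-a))=h(a)-h(a+c)\le-k<0.
\]
So $\lambda$ is increasing, and $\lambda(1/2)=\alpha$ gives the first bound in \eqref{eq:lambda}. For the second, substitute $y=\Phi(-z)$ to get
\[
J(\Phi(-a))=\int_a^\infty\lambda(\Phi(-z))h(z)\,dz\le\alpha\int_a^\infty e^{-kz}(h(0)+z)\,dz.
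\]
The Gaussian isoperimetric inequality states that $\Phi^{-1}(P(B))\ge\Phi^{-1}(P(A))+c$. If $P(B)>0$, this gives $P(A)\le\lambda(P(B))P(B)\le\lambda(s)P(B)$. If $P(B)=0$, then $P(A)=0$.
\end{proof}

Taking $A=\{D_{ij}>c\}$ and $B=\{X_i>X_j\}$ gives
\begin{equation}\label{eq:pair}
P(D_{ij}>c)\le\alpha/2\qquad\text{whenever } i\ne j\text{ and }\mu_i\le\mu_j.
\end{equation}

\medskip\noindent\textbf{Choosing the weights.} The next lemma needs no distributional assumption.

\begin{lemma}\label{lem:lottery}
Let $(Y_i)_{i\in L}$ be real random variables indexed by a nonempty finite set. For a probability vector $\pi$ on $L$, put $\rho_i=\pi(\{l\in L:Y_l\ge Y_i\})$. For every $\pi$ and $x\ge0$,
\begin{equation}\label{eq:average}
\sum_{i\in L}\pi_i\one\{\rho_i\le x\}\le x.
\end{equation}
Moreover, there is a nonrandom $\pi$ such that
\begin{equation}\label{eq:uniform}
P(\rho_i\le x)\le s_x:=\tfrac12(3x)^{1/3}\qquad\text{for all } i\in L\text{ and }0\le x<\tfrac13.
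\end{equation}
\end{lemma}

\begin{proof}
If some items have $\rho_i\le x$, let $l$ be one of them with the smallest value $Y_l$. All of them lie in $\{i:Y_i\ge Y_l\}$, which has weight $\rho_l\le x$. This proves \eqref{eq:average}.

Let $f(x)=(3x)^{-1/3}$ for $0\le x<1/3$, with $f(0)=\infty$, and let $f(x)=0$ for $x\ge1/3$. Then $\int_0^1f=1/2$. The functions $f_m(x)=\min\{f(x),m(1/3-x)_+\}$ are bounded, continuous and nonincreasing, and they increase to $f$ as $m\to\infty$. Fix $m$ and put $w_i(\pi)=\E f_m(\rho_i)$, a continuous function of $\pi$. By \eqref{eq:average}, for each realization of $Y$, the value $\rho_i$ at an index drawn from $\pi$ is stochastically at least uniform on $[0,1]$. Therefore
\begin{equation}\label{eq:mean}
\sum_i\pi_iw_i(\pi)\le\int_0^1f_m\le\tfrac12 .
\end{equation}
Put $e_i(\pi)=(w_i(\pi)-1/2)_+$. By Brouwer's theorem, the map
\[
\pi\longmapsto\Bigl(\frac{\pi_i+e_i(\pi)}{1+\sum_le_l(\pi)}\Bigr)_{i\in L}
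\]
has a fixed point in the simplex. There $e_i=\pi_i\sum_le_l$ for all $i$. If $\sum_le_l>0$, then $w_i>1/2$ whenever $\pi_i>0$, contradicting \eqref{eq:mean}. So $w_i\le1/2$ for all $i\in L$, including those with zero weight.

The compact sets $\{\pi:\E f_m(\rho_i)\le1/2\text{ for all }i\}$ are thus nonempty, and they decrease with $m$. Take $\pi$ in their intersection. Monotone convergence gives $\E f(\rho_i)\le1/2$ for all $i$, and Markov's inequality gives \eqref{eq:uniform}.
\end{proof}

\medskip\noindent\textbf{Cuts that misplace little weight.} Fix $t$ and put
\[
L=\{i:\mu_i\le t\},\qquad H=\{j:\mu_j\ge t\}.
\]
These sets may overlap. We may assume that both are nonempty, since otherwise $\mathcal E_t$ is empty. Call a set $S$ \emph{wrong} if $S\cap L$ and $H\setminus S$ are both nonempty. Then $\mathcal E_t$ is the event that some wrong set is a cut.

Let $\pi$ be the weights given by Lemma~\ref{lem:lottery} for $(X_i)_{i\in L}$, and let $\pi'$ be those for $(-X_j)_{j\in H}$. They depend on the unknown $\mu$, but they are used only in the analysis. On $\mathcal E_t$, let $\hat S$ be the smallest wrong cut and put
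\[
U=\pi(\hat S\cap L),\qquad V=\pi'(H\setminus\hat S).
\]

\begin{lemma}\label{lem:small}
For $0<q\le1/3$, with $s_q=\frac12(3q)^{1/3}$,
\[
\E\bigl[(1-U/q)_+;\mathcal E_t\bigr]\le3J(s_q).
\]
The same bound holds with $V$ in place of $U$.
\end{lemma}

\begin{proof}
For $i\in L$ and $0<x<q$, consider
\[
A_{i,x}=\mathcal E_t\cap\{i\in\hat S,\ U\le x\},\qquad B_{i,x}=\{\rho_i\le x\}.
\]
Let $g\in A_{i,x}$ and $\|g'-g\|\le c$. At $g$, every standardized difference across $\hat S(g)$ exceeds $c$, so at $g'$ it is still positive. Hence every $l$ with $X_l(g')\ge X_i(g')$ belongs to $\hat S(g)$. It follows that $\rho_i(g')\le U(g)\le x$, that is, $g'\in B_{i,x}$.

Lemma~\ref{lem:iso} and \eqref{eq:uniform} now give $P(A_{i,x})\le\lambda(s_x)P(B_{i,x})$. Multiply by $\pi_i$, sum over $i\in L$, and use \eqref{eq:average}:
\begin{equation}\label{eq:scale}
\E\bigl[U\one\{U\le x\};\mathcal E_t\bigr]\le x\lambda(s_x).
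\end{equation}
On $\mathcal E_t$ we have $U\ge\rho_i$ for any $i\in\hat S\cap L$. So $U>0$ almost surely on $\mathcal E_t$, by \eqref{eq:uniform} with $x=0$. For $u>0$,
\[
(1-u/q)_+=\int_0^qu\one\{u\le x\}\,\frac{dx}{x^2}.
\]
Integrating \eqref{eq:scale} against $dx/x^2$ therefore gives
\[
\E\bigl[(1-U/q)_+;\mathcal E_t\bigr]\le\int_0^q\lambda(s_x)\,\frac{dx}{x}=3J(s_q).
\]
We used only that $\hat S$ is a cut meeting $L$. Its complement is a cut of $-X$ meeting $H$, so the same argument applies to $V$.
\end{proof}

\medskip\noindent\textbf{Combining the bounds.} If $i\in\hat S\cap L$ and $j\in H\setminus\hat S$, then $i\ne j$, $\mu_i\le\mu_j$ and $D_{ij}>c$. By \eqref{eq:pair},
\[
\E[UV;\mathcal E_t]\le\sum_{i\in L,\ j\in H,\ i\ne j}\pi_i\pi'_j\,P(D_{ij}>c)\le\alpha/2 .
\]
For $x,y\ge0$ we have $1\le xy+(1-x)_++(1-y)_+$. Indeed, truncating $x$ and $y$ at one can only decrease the right side, which then equals $1+(1-x)(1-y)$. Apply this with $x=3U$ and $y=3V$, and use Lemma~\ref{lem:small} with $q=1/3$:
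\[
P(\mathcal E_t)\le\tfrac92\alpha+6J(\tfrac12).
\]
Taking $a=0$ in \eqref{eq:lambda} gives \eqref{eq:explicit}.

It remains to insert numbers. We have $h(0)=\sqrt{2/\pi}<0.80$. If $c\ge1.73$, then $h(c)>2.13$ and $k>1.33$, so the factor multiplying $\alpha$ in \eqref{eq:explicit} is below $11.6$. If $c<1.73$, then $\alpha>0.0836>1/12$ and the bound $12\alpha$ is trivial. For $c=2.75$ we have $\alpha<0.006$ and $h(c)>3.05$. The factor is then below $7.9$, and $P(\mathcal E_t)<0.048$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

We first obtain the sharp constant for a bounded number of items. We then use the weights to reduce any problem to one with $O(c)$ items.

\begin{lemma}\label{lem:finite}
With $n$ items, $P(\mathcal E_t)\le\alpha+(n-1)\lambda(1/3)$.
\end{lemma}

\begin{proof}
For a wrong set $S$, let $C_S$ be the event that $X_i>X_j$ for all $i\in S$ and $j\notin S$. Call $S$ \emph{heavy} if $P(C_S)>1/3$, and \emph{light} otherwise.

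If $S$ is light, Lemma~\ref{lem:iso} gives $P(S\text{ is a cut})\le\lambda(1/3)P(C_S)$. At most one event $C_S$ occurs for each size of $S$, so $\sum_SP(C_S)\le n-1$. The light sets thus contribute at most $(n-1)\lambda(1/3)$.

We claim that the heavy sets form at most two chains under inclusion. If $S$ and $S'$ are not nested, then $C_S$ and $C_{S'}$ are disjoint. If $S\subseteq S'$, choose $i\in S\cap L$ and $j\in H\setminus S'$. Both $C_S$ and $C_{S'}$ lie in $\{X_i>X_j\}$, which has probability at most $1/2$. For nested heavy sets, therefore, $P(C_S\setminus C_{S'})$ and $P(C_{S'}\setminus C_S)$ are both below $1/6$.

Now suppose $S$, $S'$ and $S''$ are heavy, and $S'$ is nested with each of the other two. Then
\[
P(C_S\cap C_{S''})\ge P(C_{S'})-P(C_{S'}\setminus C_S)-P(C_{S'}\setminus C_{S''})>0,
\]
so $S$ and $S''$ are nested. Being nested is thus an equivalence relation on heavy sets, and its classes are chains. Three classes would give three disjoint events of probability above $1/3$. This proves the claim.

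Given one chain, choose $i\in L$ in its smallest set and $j\in H$ outside its largest set. If any set in the chain is a cut, then $D_{ij}>c$. By \eqref{eq:pair}, each chain contributes at most $\alpha/2$.
\end{proof}

Return to arbitrary $n$. Take $q=8/81$ in Lemma~\ref{lem:small}, so that $s_q=1/3$. Since $(1-u/q)_+\ge1/2$ for $u\le4/81$,
\begin{equation}\label{eq:smallpart}
P\bigl(\mathcal E_t,\ \min(U,V)\le4/81\bigr)\le12J(1/3).
\end{equation}
Independently of $X$, make $m$ independent draws from $\pi$ and $m$ from $\pi'$. Let $T$ be the set of items drawn. Given any $X$ for which $\mathcal E_t$ occurs and $\min(U,V)>4/81$, the set $T$ meets both $\hat S\cap L$ and $H\setminus\hat S$ with probability at least $1-2e^{-4m/81}$. When it does, $\hat S\cap T$ is a wrong cut of the subvector $X_T$. Conditionally on $T$, we may apply Lemma~\ref{lem:finite} to $X_T$, which has at most $2m$ items. Hence
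\begin{equation}\label{eq:largepart}
(1-2e^{-4m/81})\,P\bigl(\mathcal E_t,\ \min(U,V)>4/81\bigr)\le\alpha+2m\lambda(1/3).
\end{equation}

Choose $m=\lceil9c\rceil$, so that $e^{-4m/81}\le e^{-4c/9}$. We have $-\Phi^{-1}(1/3)>0.43$, and $k>c-0.8$ because $h(c)>c$. By \eqref{eq:lambda}, both $\lambda(1/3)$ and $J(1/3)$ are $O(\alpha e^{-0.43c})$. Combining \eqref{eq:smallpart} and \eqref{eq:largepart} gives
\[
P(\mathcal E_t)\le\alpha\bigl(1+O(e^{-0.4c})\bigr),
\]
with an absolute implied constant. For the lower bound, take $n=2$ and $\mu_1=\mu_2=t$. Then $P(\mathcal E_t)=P(|D_{12}|>c)=\alpha$. \qed

\subsection{Proof of Corollary \ref{cor:fdr}}

Label the items so that $\mu_1\ge\dots\ge\mu_n$. We will show that every collection $\mathcal C$ of cuts satisfies
\begin{equation}\label{eq:fdp}
\mathrm{FDP}(\mathcal C)\le\frac1{n-1}\sum_{K=1}^{n-1}\one\{\mathcal E_{\mu_K}\}.
\end{equation}
The right side does not depend on $\mathcal C$ and has expectation at most $R(\alpha)$, so this suffices.

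Join $K$ to $K+1$ whenever $\mathcal E_{\mu_K}$ occurs. This divides the items into blocks of consecutive labels, and the sum in \eqref{eq:fdp} equals $\sum_Q(|Q|-1)$ over the blocks $Q$. Suppose $i\succ j$ and $\mu_i\le\mu_j$. Every label $K$ between $i$ and $j$, inclusive, satisfies $\mu_i\le\mu_K\le\mu_j$, so $\mathcal E_{\mu_K}$ occurs. Hence every false declaration has both of its items in one block.

We may assume that $\mathcal C$ is nonempty. Consider the tiers formed by $\mathcal C$ alone, and let $N$ be the number of pairs they separate. Fix a block $Q$ of size $d\ge2$. Let $N_Q$ be the number of separated pairs inside $Q$, and let $a$ be the largest number of items of $Q$ in a single tier. Each separated pair inside $Q$ includes one of the other $d-a$ items, so
\[
N_Q\le(d-a)(d-1).
\]
Each item outside $Q$ is separated from at least $d-a$ items of $Q$. Therefore
\[
N\ge N_Q+(n-d)(d-a)\ge N_Q\,\frac{n-1}{d-1}.
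\]
Summing $N_Q/N\le(|Q|-1)/(n-1)$ over the blocks proves \eqref{eq:fdp}. \qed

\subsection{Proof of Theorem \ref{thm:window}}

We delete items at random so that an $r$-cut becomes an ordinary cut. Deletion changes the position of the cut, which is why we need a bound covering all positions even when we care about only one $K$.

Let $\mathcal F$ be the event that some $r$-cut gives a reversal at $t$. On $\mathcal F$, use a fixed rule to choose such an $r$-cut $(A,B)$, together with $i\in A\cap L$ and $j\in B\cap H$. Independently of $X$, form $T$ by keeping each item independently with probability $p=2/(r+2)$.

Given any $X$ for which $\mathcal F$ occurs, the probability that $T$ contains $i$ and $j$ and no item outside $A\cup B$ is at least
\[
p^2(1-p)^r=1/b_r ,
\]
where $0^0=1$. In that case $A\cap T$ is a wrong cut of $X_T$. Conditionally on $T$, the probability that $X_T$ has a wrong cut is at most $R(\alpha)$. So $P(\mathcal F)/b_r\le R(\alpha)$, which is part (a).

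For part (b), a union bound and Theorem~\ref{thm:main} bound the probability of a reversal at $t$ by
\[
\sum_{m\ge1}12\,b_{r_m}\alpha_m=\sum_{m\ge1}\frac{\beta}{m(m+1)}=\beta .
\]
This completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:sets}}

For part (a), we show that any error forces a reversal at $\mu_{(K)}$. Suppose $u_i\le K$ but $\mu_i\le\mu_{(K+1)}$. Among the other $n-1$ items, at least $n-K$ are declared below $i$, and at least $K$ have mean at least $\mu_{(K)}$. Some item $j$ has both properties, so $i\succ j$ and $\mu_i\le\mu_{(K)}\le\mu_j$.

Suppose instead that $\ell_i>K$ but $\mu_i\ge\mu_{(K)}$. Among the other items, at least $K$ are declared above $i$, and at least $n-K$ have mean at most $\mu_{(K)}$. Again some item has both properties, giving a reversal at $\mu_{(K)}$.

For part (b), suppose there is no reversal at $\mu_i$. Then every item declared above $i$ has a strictly larger mean, and every item declared below $i$ has a strictly smaller mean. The true rank of $i$ therefore lies in $[\ell_i,u_i]$. \qed

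\appendix

\section{What cannot be improved}\label{app:limits}

\subsection{The correction for ambiguous items}

Take $n=r+2$, $\mu=0$ and $\Sigma=I$. The largest and smallest observations form an $r$-cut whenever $\max_{i\ne j}D_{ij}>c$, and every $r$-cut gives a reversal at zero. For fixed $r$, this event has probability $(1+o(1))\binom{r+2}{2}\alpha$ as $\alpha\to0$. This follows from the Bonferroni inequalities, since two distinct pairwise tests both reject with probability $o(\alpha)$. So the order $r^2$ in Theorem~\ref{thm:window}(a) is necessary.

The same example shows that a critical value for $r$-cuts with error at most $\beta$ must be at least the $1-\beta$ quantile of $\max_{i\ne j}D_{ij}$. This is Tukey's critical value for $r+2$ groups. It equals $2\sqrt{\log r}+o(1)$, because the maximum of $r+2$ independent standard Gaussians is $\sqrt{2\log r}+o_P(1)$.

Theorem~\ref{thm:window}(b) accepts every $r$-cut at level $\alpha_m$ with $m=\lceil\log_2(r+2)\rceil$. Since $2\Phi(-c)\le e^{-c^2/2}$, the corresponding critical value is at most
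\[
\sqrt{2\log(1/\alpha_m)}\le\sqrt{2\log\bigl(96\,m(m+1)(r+2)^2/\beta\bigr)}=2\sqrt{\log r}+o(1).
\]

\subsection{All values of $t$ simultaneously}

Take $\Sigma=I$ and $n/2$ pairs of items, with equal means within each pair. As the pairs move apart, the probability of some false declaration tends to $1-(1-\alpha)^{n/2}$. No critical value independent of $n$ can therefore control $P(\bigcup_t\mathcal E_t)$.

\subsection{Large levels}

Take $n=3$, $\mu=0$ and $\Sigma=I$. If there is no cut, both gaps between adjacent observations are at most $c\sqrt2$. This has probability $O(c^2)$ as $c\to0$, whereas $1-\alpha\sim c\sqrt{2/\pi}$. Hence $R(\alpha)>\alpha$ for $\alpha$ close to one.

\section{Using the methods}

\subsection{Unknown scale}

Suppose $X\sim N(\mu,\sigma^2\Sigma)$ and we have an independent estimate with $\nu\hat\sigma^2/\sigma^2\sim\chi^2_\nu$. Replace the pairwise tests by two-sided level $\alpha$ $t$-tests with critical value $\tau$. Given $\hat\sigma$, these are Gaussian tests at level $2\Phi(-\tau\hat\sigma/\sigma)$, and this random level has mean $\alpha$. The bound $12\alpha$ holds at every level, so it survives averaging over $\hat\sigma$. Theorem~\ref{thm:window} and both corollaries then hold with $12\alpha$ in place of $R(\alpha)$.

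\subsection{Computation}

To find the tiers, sort the items and record, for each item, the lowest item that it fails to beat. One pass through the list then identifies all cuts, for a total time of $O(n^2)$.

To decide whether some $r$-cut declares $i\succ j$, first check that $D_{ij}>c$. Form a bipartite graph whose left vertices are the items that beat $j$ and whose right vertices are the items that $i$ beats. Join a left vertex to a right vertex when the former fails to beat the latter, counting an item as failing to beat itself. The left vertex $i$ and the right vertex $j$ are isolated. The required $r$-cut therefore exists exactly when this graph has an independent set of size at least $n-r$. By K\"onig's theorem, this is a maximum matching computation. Reporting only some of the $r$-cuts is also valid, since removing declarations cannot create a reversal.

\end{document}
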